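\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs,hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BSD}{\mathrm{BSD}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An elementary construction of infinitely many BSD twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BSD twins are non-isomorphic elliptic curves over $\Q$ whose $L$-functions, Mordell--Weil groups, regulators, real periods, Tamagawa numbers and Tate--Shafarevich groups all agree. Shiga proved that infinitely many twins also have equal minimal discriminants and Kodaira symbols. We give a short proof that uses only textbook facts on elliptic curves, quadratic reciprocity and Dirichlet's theorem, and can be checked by hand. The same argument proves Shiga's theorem on twins with varying $j$-invariants, and removes its hypothesis on the analytic rank.
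\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}

To an elliptic curve $E/\Q$, attach the data
\[
\BSD(E/\Q)=\bigl(L(E,s),\ E(\Q),\ \mathrm{Reg}(E/\Q),\ \Omega_E,\ (c_{E/\Q_p})_p,\ \Sha(E/\Q)\bigr)
\]
that enter the Birch and Swinnerton-Dyer formula. The $c_{E/\Q_p}$ are the Tamagawa numbers, and $\Omega_E=\int_{E(\R)}|\omega|$ for the invariant differential $\omega$ of a global minimal equation. The two groups are taken up to isomorphism, and $\Sha(E/\Q)$ is not assumed to be finite.

\begin{question}
Does $\BSD(E/\Q)$ determine $E$? Does it do so when the minimal discriminant and the Kodaira symbols are also given?
\end{question}

Shiga \cite{Shiga} showed that both answers are negative, and gave the name \emph{BSD twins} to non-isomorphic curves with the same data. Our purpose is to prove these results by elementary means.

\subsection{Main results}

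All our twins are quadratic twists of the following curves.

\begin{example}[The starting pairs of \cite{Shiga}]\label{start}
For a positive odd integer $m$, put $n=m^2+64$ and
\[
E_m:\ y^2=x^3+390nx^2+195^2m^2nx,\qquad
E'_m:\ y^2=x^3-195nx^2+16\cdot195^2nx .
\]
\end{example}

\begin{theorem}[= Theorem \ref{familyproof}]\label{family}
Let $m\neq15$ be a positive odd integer. For infinitely many square-free $D$, the quadratic twists by $D$ satisfy
\[
j(E_m^D)\neq j(E_m^{\prime D}),\qquad \BSD(E_m^D/\Q)=\BSD(E_m^{\prime D}/\Q).
\]
Different values of $m$ give different pairs of $j$-invariants.
\end{theorem}

The version in \cite{Shiga} assumes that $m$ is $1$ or a prime with $\leg{390}{m}=-1$, and that $E_m$ has even analytic rank. Without these assumptions, it follows at once that infinitely many pairs of $j$-invariants occur among BSD twins. The case $m=1$ gives the main theorem of \cite{Shiga}, in the following explicit form.

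\begin{theorem}[see Theorem \ref{mainproof}]\label{main}
Let $\ell$ be any of the infinitely many primes with $\ell\equiv3\bmod4$ and $\leg{65}{\ell}=-1$. Then
\[
y^2=x^3-65\ell x^2+1040\ell^2x\qquad\text{and}\qquad y^2=x^3+130\ell x^2+65\ell^2x
\]
are BSD twins, with $j$-invariants $17^3$ and $257^3$. Both have minimal discriminant $65^3\ell^6$, and their Kodaira symbols agree at every prime.
\end{theorem}

We now compare our argument with earlier work. Shiga finds suitable twists in two ways. For general $m$, the tool is Smith's theorem on the distribution of isogeny Selmer groups \cite{Smith}. For $m=1$ there is also an explicit route, which transports a Selmer group computed in Sage to the twists and obtains the dual Selmer group from Cassels' formula. Both routes use results of Dokchitser and Dokchitser \cite{DD} to compare Tamagawa numbers, and to deduce the equality of periods from the parity of the analytic rank. That parity comes from Monsky's $2$-parity theorem or from computation. None of these inputs is needed here. Smith's theorem does yield a positive proportion of twists, and Shiga applies it to a wider class of $2$-isogenies; we do not address those further points.

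We take from \cite{Shiga} the curves, the model of $E'_m$ at $2$, and the strategy of making both isogeny Selmer groups as small as possible. The use of twisting primes with $\leg{65}{p}=-1$, at which the local condition is $\{1,65\}$, also comes from there. The pair with $m=1$ appears, up to twist, among the discriminant twins of \cite{twin}. Our local arguments are of a familiar kind: compare Lemma~\ref{period} with \cite[\S7]{DD}, and Lemma~\ref{additive} with \cite[\S3]{Kl}. Shrinking a Selmer group by twisting at primes with prescribed residue symbols is likewise standard; see \cite{MR}. In other directions, Bell \cite{Bell} treats abelian varieties of higher dimension, and Shiga \cite{Shiga2} separates twins by the periods of their negative twists.

\subsection{Outline of the proof}

Three observations do the work.
\begin{enumerate}
\item The $2$-isogeny between our curves preserves the minimal differential up to sign and is bijective on the real identity components. So the periods are equal (Lemma~\ref{period}).
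\item At an additive prime, the $2$-torsion points represent the component group. This gives the Tamagawa number and the local Selmer condition together (Lemma~\ref{additive}).
\item At every other place, the equation itself gives a sufficient bound on the local condition (Lemma~\ref{support}).
\end{enumerate}
For Theorem~\ref{main}, both descents then reduce to the fact that $13$ is not a square modulo $5$. Theorem~\ref{family} needs only some auxiliary primes in addition. A reader who wants just Theorem~\ref{main} may put $m=f=1$ and $N=65$ below, and skip everything about primes dividing $m$.

\section{Notation}

\subsection{The curves}

\begin{itemize}
\item We fix a positive odd integer $m\ne15$ and write $m^2+64=Nf^2$ with $N$ square-free and $f>0$. Then $N>1$, because $15$ is the only positive odd $m$ for which $m^2+64$ is a square. The integer $Nf$ is prime to $2m$. Every prime $p\mid N$ is $\equiv1\bmod4$, since $m^2\equiv-8^2\bmod p$.

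\item For a positive integer $t$, put $h=Nft$ and
\[
A_t:\ y^2=x(x^2-hx+16Nt^2),\qquad B_t:\ y^2=x(x^2+2hx+m^2Nt^2).
\]
Multiplying $t$ by $D$ twists both curves by $D$. We have $E'_m=A_{195f}$ and $E_m=B_{195f}$.

\item $E:y^2=x(x^2+ax+b)$ stands for either $A_t$ or $B_t$, and $T=(0,0)$. The number $a^2-4b$ equals $m^2Nt^2$ for $A_t$ and $256Nt^2$ for $B_t$. So on both curves, \emph{$b$ and $a^2-4b$ are $N$ times a square}.

\item The formula $j=256(a^2-3b)^3/\bigl(b^2(a^2-4b)\bigr)$ gives, in lowest terms,
\begin{equation}\label{j}
j(A_t)=\frac{(m^2+16)^3}{m^2},\qquad j(B_t)=\frac{(m^2+256)^3}{m^4}.
\end{equation}

\item $\phi:A_t\to B_t$ is the $2$-isogeny $(x,y)\mapsto\bigl(x+a+b/x,\ y(b-x^2)/x^2\bigr)$, where $a,b$ are the coefficients of $A_t$. Both $\phi$ and its dual $\hat\phi$ have kernel $\{O,T\}$ \cite[III.4.5]{AEC}.

\item $\Delta_E$ is the minimal discriminant, $v_p$ is the $p$-adic valuation, and $E_0(\Q_p)$ is the group of points with nonsingular reduction on a minimal equation. Thus $c_{E/\Q_p}=[E(\Q_p):E_0(\Q_p)]$.
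\end{itemize}

\begin{definition}
A positive square-free integer $t$ is \emph{admissible} if $h\equiv3\bmod4$ and $\leg{2h}{p}=-1$ for every prime $p\mid m$. Such a $t$ is prime to $2m$. For $m=1$ the condition is just $t\equiv3\bmod4$.
\end{definition}

In Sections \ref{sec:descent} and \ref{sec:local}, $t$ is admissible.

\subsection{Descent}

We recall the usual descent by $2$-isogeny \cite[X.4.2, X.4.9]{AEC}. For each field $F\supset\Q$ there is a homomorphism
\[
\delta:E(F)\to F^\times/F^{\times2},\qquad \delta(T)=b,\qquad \delta(x,y)=x\quad(x\neq0).
\]
For our curves $\delta(T)=N$. For each place $v$ let $W_v(E)=\delta(E(\Q_v))$, and put
\[
S(E)=\{d\in\Q^\times/\Q^{\times2}: d\in W_v(E)\text{ for all }v\}.
\]
We represent elements of this group by square-free integers. The groups $S(B_t)$ and $S(A_t)$ are the Selmer groups of $\phi$ and $\hat\phi$, and there are exact sequences
\begin{equation}\label{exact}
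\begin{gathered}
0\to B_t(\Q)/\phi A_t(\Q)\xrightarrow{\ \delta\ }S(B_t)\to\Sha(A_t/\Q)[\phi]\to0,\\
0\to A_t(\Q)/\hat\phi B_t(\Q)\xrightarrow{\ \delta\ }S(A_t)\to\Sha(B_t/\Q)[\hat\phi]\to0.
\end{gathered}
\end{equation}

\section{Simultaneous control of the Mordell--Weil and Tate--Shafarevich groups}\label{sec:descent}

Both Selmer groups contain $N$. We first show that it is enough for $N$ to generate them.

\begin{proposition}\label{global}
If $S(A_t)=S(B_t)=\{1,N\}$, then $A_t(\Q)$ and $B_t(\Q)$ are isomorphic finite groups, and $\Sha(A_t/\Q)$ and $\Sha(B_t/\Q)$ are isomorphic groups without $2$-torsion.
\end{proposition}

\begin{proof}
In \eqref{exact}, each middle group is generated by $\delta(T)$. Hence $\phi$ and $\hat\phi$ are injective on the Tate--Shafarevich groups, and so is multiplication by $2$, which is their composite in either order. These are torsion groups, so multiplication by $2$ is bijective on them. Therefore $\phi$ induces an isomorphism between them.

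The sequences also give $B_t(\Q)=\langle T\rangle+\phi A_t(\Q)$ and $A_t(\Q)=\langle T\rangle+\hat\phi B_t(\Q)$. Substituting each into the other, we get $E(\Q)=\langle T\rangle+2E(\Q)$. The finitely generated group $E(\Q)/\langle T\rangle$ is thus $2$-divisible, hence finite of odd order. So $E(\Q)$ is the product of $\Z/2\Z$ and a group of odd order, and $\phi$ identifies the odd parts for the two curves.
\end{proof}

\begin{lemma}\label{support}
Let $d\in S(E)$.
\begin{enumerate}
\item If $E=A_t$ then $d>0$. If $E=B_t$ then $d\equiv1\bmod4$.
\item $d$ divides $Nt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion is local, and the classes $\delta(O)=1$ and $\delta(T)=N$ satisfy all of them. So we need only consider local points $(x,y)$ with $x\ne0$.

(1) The cubic defining $A_t$ is negative for $x<0$, so real points have $x>0$. For a point of $B_t(\Q_2)$, write the equation as
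\[
y^2=x\bigl((x+h)^2-64Nt^2\bigr).
\]
If $v_2(x+h)\le1$, the second factor lies in $(x+h)^2(1+16\Z_2)$ and is a nonzero square, so $x$ is a square. Otherwise $x\equiv-h\equiv1\bmod4$.

(2) Let $p\nmid Nt$, so that $v_p(b)$ is even. Suppose that a point of $E(\Q_p)$ has $v_p(x)$ odd. In
\[
(y/x)^2=a+x+b/x,
\]
the terms $x$ and $b/x$ have odd valuations with sum $v_p(b)\ge0$. If one of these were negative, it would be the valuation of the right side, which is impossible. So both are positive, and $p\mid b$. For $A_t$ this means that $p=2$ and the two valuations are $1$ and $3$; then the right side is $\equiv2-h\equiv3\bmod4$. For $B_t$ it means that $p\mid m$; then the right side is congruent to the non-residue $2h$ modulo $p$. In neither case is it a square.
\end{proof}

\section{Minimal discriminant, real period and Tamagawa numbers}\label{sec:local}

We use the following standard facts on reduction; see \cite[VII.1, VII.2, VII.6.1]{AEC} and \cite[IV.9]{AT}.
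\begin{itemize}
\item An integral equation is minimal at $p$ if its discriminant has valuation less than $12$, or if its reduction has a node.
\item If the reduction is non-split multiplicative and $v_p(\Delta_E)$ is even, then $c_{E/\Q_p}=2$.
\item If the reduction is additive, then $c_{E/\Q_p}\le4$, and $E_0(\Q_p)$ is an extension of $(\mathbb F_p,+)$ by a pro-$p$ group.
\end{itemize}

\begin{lemma}\label{minimal}
We have $\Delta_{A_t}=m^2N^3t^6$ and $\Delta_{B_t}=m^4N^3t^6$, and $dx/y$ is a minimal differential on both curves. The reduction is additive for $p\mid Nt$, and $c_{E/\Q_p}=2$ for $p\mid m$.
\end{lemma}

\begin{proof}
The discriminants $16b^2(a^2-4b)$ of the given equations are $2^{12}$ times the stated values. Substitute $y=8Y+4X$, together with $x=4X$ on $A_t$ and $x=4X-h$ on $B_t$. This removes the factor $2^{12}$ and gives the integral equations
\begin{align*}
Y^2+XY&=X^3-\tfrac{h+1}{4}X^2+Nt^2X,\\
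Y^2+XY&=X^3-\tfrac{h+1}{4}X^2-4Nt^2X+hNt^2,
\end{align*}
on which $dX/(2Y+X)=dx/y$. It remains to examine the primes dividing $mNt$. They are odd, so we may use the original equations.

If $p\mid Nt$, the discriminant has valuation at most $9$ and the reduction is $y^2=x^3$. So the equation is minimal and the reduction is additive. If $p\mid m$, the reductions are $y^2=x(x-h/2)^2$ and $y^2=x^2(x+2h)$. These have nodes, with tangent slopes $\pm\sqrt{h/2}$ and $\pm\sqrt{2h}$ outside $\mathbb F_p$. So the equation is minimal and the reduction is non-split multiplicative, with $v_p(\Delta_E)$ even.
\end{proof}

\begin{lemma}\label{period}
We have $\Omega_{A_t}=\Omega_{B_t}$.
\end{lemma}

\begin{proof}
Since $\Delta_E>0$, the group $E(\R)$ has two components, and $\Omega_E$ is twice the integral of $|dx/y|$ over the identity component $E(\R)^0$. On $A_t$, the root $0$ is the smallest root of the cubic, so $T$ lies on the other component. Hence $\phi:A_t(\R)^0\to B_t(\R)^0$ is a continuous injection of circle groups, and therefore a bijection. Finally,
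\[
\phi^*\Bigl(\frac{dx}{y}\Bigr)=\frac{(1-b/x^2)\,dx}{y(b-x^2)/x^2}=-\frac{dx}{y}.\qedhere
\]
\end{proof}

\begin{lemma}\label{additive}
Let $p\mid Nt$.
\begin{enumerate}
\item If $N$ is not a square in $\Q_p$, then $c_{E/\Q_p}=2$ and $W_p(E)=\{1,N\}$.
\item If $N$ is a square in $\Q_p$, then $c_{E/\Q_p}=4$ and $W_p(E)$ is generated by either root of $x^2+ax+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi=E(\Q_p)/E_0(\Q_p)$. The reduction is additive and $p$ is odd, so $\#\Phi\le4$ and multiplication by $2$ is bijective on $E_0(\Q_p)$. Hence $\delta$ factors through $\Phi$, and the snake lemma gives $E(\Q_p)[2]\cong\Phi[2]$. In particular $\#\Phi$ is $2$ or $4$.

In case (1), $a^2-4b$ is not a square, so $T$ gives the only element of order $2$ in $\Phi$. It is not in $2\Phi$, because $\delta(T)=N$ is not a square. So $\Phi=\langle T\rangle$.

In case (2), $E(\Q_p)[2]$ has order $4$ and so maps onto $\Phi$. It is generated by $T$ and either of the other points of order $2$, and $\delta(T)$ is trivial.
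\end{proof}

\section{Infinitely many BSD twins}

\begin{proposition}\label{criterion}
If $t$ is admissible and $S(A_t)=S(B_t)=\{1,N\}$, then $\BSD(A_t/\Q)=\BSD(B_t/\Q)$.
\end{proposition}

\begin{proof}
Isogenous curves have the same $L$-function. The periods agree by Lemma~\ref{period}, and the Tamagawa numbers by Lemmas~\ref{minimal} and~\ref{additive}. Proposition~\ref{global} matches the two groups, and shows that both regulators are $1$.
\end{proof}

\begin{theorem}\label{mainproof}
Let $m=1$. Let $t\equiv3\bmod4$ be positive and square-free, with no prime factor $p$ such that $\leg{65}{p}=1$. Then $A_t$ and $B_t$ are BSD twins with $j$-invariants $17^3$ and $257^3$, with the same minimal discriminant $65^3t^6$, and with the same Kodaira symbol at every prime. This gives infinitely many pairs.
\end{theorem}

\begin{proof}
Let $d\in S(E)$, so that $d\mid65t$ by Lemma~\ref{support}(2). For every $p\mid65t$ we have $W_p(E)=\{1,65\}$ by Lemma~\ref{additive}. If $p\neq5,13$, these are classes of units, so $p\nmid d$. Thus $d\mid65$, and $d>0$ by Lemma~\ref{support}(1). After multiplying by $65$ modulo squares if necessary, we have $d\in\{1,13\}$. But $13\notin W_5(E)$, since $13$ is not a square modulo $5$. Hence $S(E)=\{1,65\}$, and Proposition~\ref{criterion} applies.

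The $j$-invariants and discriminants are given by \eqref{j} and Lemma~\ref{minimal}. The Kodaira symbols at the bad primes are read from \cite[IV.9.4 and Table 4.1]{AT}. At $p=5,13$ the $j$-invariants are integral, so both symbols are $III$ if $v_p(\Delta_E)=3$, and $III^*$ if $v_p(\Delta_E)=9$. At any other $p\mid t$, the cubic $x^3+(a/p)x^2+(b/p^2)x$ has distinct roots modulo $p$, so both symbols are $I_0^*$.

Every prime $t\equiv3\bmod260$ satisfies the hypothesis, since $\leg{65}{t}=\leg{3}{5}\leg{3}{13}=-1$. Dirichlet's theorem gives infinitely many such primes, and they give distinct minimal discriminants.
\end{proof}

For general $m$, we add one auxiliary prime for each prime factor of $N$ after the first.

\begin{theorem}\label{familyproof}
For every positive odd $m\neq15$, there are infinitely many square-free $D$ with $\BSD(E_m^D/\Q)=\BSD(E_m^{\prime D}/\Q)$. The two $j$-invariants are different, and the pair of them determines $m$.
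\end{theorem}

\begin{proof}
The claims about $j$ follow from \eqref{j}. If $D$ is the square-free part of $195ft$, then $E_m^{\prime D}\cong A_t$ and $E_m^D\cong B_t$, and distinct square-free $t$ give distinct $D$. So it suffices to find infinitely many $t$ to which Proposition~\ref{criterion} applies.

\smallskip
\emph{Choice of $t$.} Write $N=p_0p_1\cdots p_k$ with $k\ge0$. By Dirichlet's theorem, choose primes $q_1,\dots,q_k$ not dividing $N$, one after another, such that
\[
q_i\equiv1\bmod 4mq_1\cdots q_{i-1},\qquad \leg{q_i}{p_j}=-1\iff j\in\{0,i\}.
\]
All the $p_j$ and $q_i$ are $\equiv1\bmod4$, so the Legendre symbols among them are symmetric. In particular $N$ is a square in $\Q_{q_i}$. The polynomial $x^2-Nfx+16N$ has discriminant $m^2N$, so it has a root $\varepsilon_i\in\Z_{q_i}^\times$. Now put $t=q_1\cdots q_kr$, where $r$ is a prime such that
\[
t\text{ is admissible},\qquad \leg{N}{r}=-1,\qquad \varepsilon_it/q_i\text{ is a nonzero square modulo }q_i\quad(1\le i\le k).
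\]
These are conditions on $r$ modulo the pairwise coprime integers $4m,N,q_1,\dots,q_k$, and each is satisfied by some invertible residue class. So there are infinitely many choices of $r$.

\smallskip
\emph{Local conditions.} By Lemma~\ref{additive}(1), $W_p(E)=\{1,N\}$ for $p\mid Nr$. We claim that $W_{q_i}(E)=\{1,q_i\}$. In $\Q_{q_i}$, put $e=\varepsilon_it$ and $\beta=4t\sqrt N$. Then $e$ is a root of the quadratic factor $x^2-hx+\beta^2$ of $A_t$, and $e'=2\beta-h$ is a root of the quadratic factor of $B_t$. By the choice of $r$, the class of $e$ is $q_i$. Moreover
\[
ee'=2\beta e-he=-(e-\beta)^2,
\]
and $-1$ is a square in $\Q_{q_i}$, so $e'$ has the same class. The claim follows from Lemma~\ref{additive}(2).

\smallskip
\emph{The Selmer groups.} Let $d\in S(E)$, so that $d\mid Nt$ by Lemma~\ref{support}(2). Multiplying by $N$ modulo squares if necessary, assume that $p_0\nmid d$. The condition at $r$ gives $r\nmid d$. All prime factors of $d$ are now $\equiv1\bmod4$, so $d>0$ by Lemma~\ref{support}(1). Thus $d$ is a product of some of $p_1,\dots,p_k,q_1,\dots,q_k$.

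The condition at $q_i$ says that the part of $d$ prime to $q_i$ is a square modulo $q_i$. The only non-residue modulo $q_i$ in our list is $p_i$, so $p_i\nmid d$. Hence $d\mid q_1\cdots q_k$. For $i\geq1$, the condition at $p_i$ now says that $d$ is a square modulo $p_i$. The only non-residue modulo $p_i$ among the $q_j$ is $q_i$, so $q_i\nmid d$. Therefore $d=1$, and $S(E)=\{1,N\}$.
\end{proof}

\section{An explicit family of pairs}

Theorem~\ref{main} is the case $t=\ell$ of Theorem~\ref{mainproof}; the first values are $\ell=3,11,19,23,31,43$. The invariants are as follows.

\begin{center}
\small
\begin{tabular}{lcc}
\toprule
Elliptic curve & $A_\ell: y^2=x^3-65\ell x^2+1040\ell^2x$ & $B_\ell: y^2=x^3+130\ell x^2+65\ell^2x$\\
\midrule
$j$-invariant & $17^3$ & $257^3$\\
Minimal discriminant & $65^3\ell^6$ & $65^3\ell^6$\\
Kodaira symbols at $5,13,\ell$ & $III,\ III,\ I_0^*$ & $III,\ III,\ I_0^*$\\
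Tamagawa numbers at $5,13,\ell$ & $2,\ 2,\ 2$ & $2,\ 2,\ 2$\\
Mordell--Weil group & $\Z/2\Z$ & $\Z/2\Z$\\
Regulator & $1$ & $1$\\
Real period & $C/\sqrt\ell$ & $C/\sqrt\ell$\\
$\Sha[2^\infty]$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

Here $C=4\int_0^\infty(x^3+130x^2+65x)^{-1/2}\,dx$. The odd part of the Mordell--Weil group vanishes because, by Lemma~\ref{additive}, it embeds in both the pro-$5$ group $E_0(\Q_5)$ and the pro-$13$ group $E_0(\Q_{13})$. The full Tate--Shafarevich groups are isomorphic through $\phi$.

\begin{example}
The explicit twins of \cite{Shiga} are the cases $t=195D$ of Theorem~\ref{mainproof}, where $D\equiv1\bmod8$ is positive, square-free and prime to $390$, and $\leg{65}{p}=-1$ for all $p\mid D$. For $D=1$ this is the pair with LMFDB labels 38025.ck1 and 38025.ck2.
\end{example}

\end{document}
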